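\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfintro}[thmintro]{Definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
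\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\sta}{\mathrm{sta}}
\newcommand{\Sta}{\mathrm{Sta}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SmlSm}{\mathrm{SmlSm}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\MS}{\mathrm{MS}}

\begin{document}
\title{Acyclicity of standard subdivisions after one suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Park proved that a cubical complex of Chow groups of toric varieties is acyclic.
We show that the Chow groups can be replaced by any functor of the $S^1$-suspension of a variety in motivic homotopy theory, and by the nonabelian cohomology of any log motivic group.
We also show that the suspension cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

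In \cite{Par1}, Park extended cohomology theories from schemes to log schemes by evaluating them on toric blow-ups.
His applications to K-theory and to the cyclotomic trace rest on the main theorem of \cite{Par2}, which says that a cubical complex of Chow groups of such blow-ups is acyclic.
This paper asks which other invariants can take the place of Chow groups.
We begin by recalling the complex.

\begin{dfintro}[{\cite[Definition 1.2]{Par2}}]
\label{intro.1}
For integers $0\leq r\leq n$, a smooth fan $\Sigma$ refining $(\P^1)^n$ is \emph{$r$-standard} if it contains $\Cone(e_{r+1},\ldots,e_n)$ and, for each $i\leq r$, has no ray other than $e_i$ with positive $i$th coordinate.
These fans form a poset $\Sta_{n,r}$ under refinement.
\end{dfintro}

By a \emph{toric variety} we mean the toric scheme $Y_\Sigma$ over $\Z$ of a smooth fan $\Sigma$.
A morphism of toric varieties is \emph{monomial} if it is a toric morphism to an orbit closure followed by the inclusion of that orbit closure.
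Toric varieties and monomial morphisms form a category $\Tor$.

\begin{dfintro}
\label{intro.2}
Let $A$ be a contravariant functor on the complete varieties in $\Tor$. We put
\[
A_\sta(n,r):=\colim_{\Sigma\in \Sta_{n,r}^\op}A(Y_\Sigma).
\]
Each $Y_\Sigma$ here is a compactification of $\A^n$, whose coordinates we call $t_1,\ldots,t_n$.
For $r<i\leq n$ and $\epsilon=0,1$, restriction to the closure of $\{t_i=\epsilon\}$ gives the \emph{face map} $\delta_{i,\epsilon}^*\colon A_\sta(n,r)\to A_\sta(n-1,r)$.
If $A$ takes values in abelian groups, we put
\[
A_\sta^\flat(n,r):=\bigcap_{i=r+1}^n\ker \delta_{i,0}^*,
\qquad
\delta^*:=\sum_{i=r+1}^n(-1)^{i-r}\delta_{i,1}^*.
\]
Together with restriction to the origin, these give a sequence
\begin{equation}
\label{intro.2.1}
\cdots\xrightarrow{\delta^*}A_\sta^\flat(r+1,r)\xrightarrow{\delta^*}A_\sta^\flat(r,r)\to A(\pt)\to 0.
\end{equation}
\end{dfintro}

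Park's theorem \cite[Theorem 1.6]{Par2} states that \eqref{intro.2.1} is exact for $A(Y)=\CH^q(Y_\C)$.

Fix a nonempty quasi-compact quasi-separated scheme $S$.
Let $\cH_*(S)$ be the $\infty$-category of pointed motivic spaces \cite{MV}, let $\logSH_{S^1}(S)$ be that of log motivic $S^1$-spectra \cite{BPO2}, and let $\MS(S)$ be the Nisnevich version of that of non-$\A^1$-invariant motivic spectra \cite{AHI}.
In each of them we write $Y_+$ for the object associated with $Y_S$.
Our main result is the following.

\begin{thmintro}
\label{intro.3}
Let $\cC$ be $\cH_*(S)$, $\logSH_{S^1}(S)$, or $\MS(S)$, and let $P$ be any contravariant functor from the homotopy category of $\cC$ to abelian groups.
Then \eqref{intro.2.1} is exact for
\[
A(Y):=P(S^1\wedge Y_+)
\]
and every $r\geq 0$.
\end{thmintro}

The functor $P$ need not be representable or additive, and it need not satisfy any form of descent.
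Motivic cohomology gives back Park's theorem.
Other examples are Chow--Witt groups, motivic stable cohomotopy groups, and the groups $\pi_iF(Y_S)$ for a pointed motivic space $F$ and $i\geq 2$, together with the kernels and images of cohomology operations between them.

The closest earlier results concern a sheaf of spectra $E$ on $\Sm/S$ and the map
\begin{equation}
\label{intro.3.1}
E(X)\to \colim_{m\in \mathrm{Cube}^\op}\ \colim_{\Sigma\in\Sta_{r+m,r}^\op}E(X\times Y_\Sigma).
\end{equation}
Chen \cite{Chen} proved that this is an equivalence when $E$ is the restriction of an object of $\logSH_{S^1}(S)$.
Park \cite{Par3} proved it for $E\in \MS(S)$ and deduced that $\MS(S)\simeq\logSH(S)$.
The target of \eqref{intro.3.1} has a spectral sequence whose $E^1$-rows are the complexes \eqref{intro.2.1}, without the last term, for $A=\pi_iE(X\times -)$.
Those theorems compute its abutment, whereas Theorem \ref{intro.3} shows that each row is already a resolution.
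We use Park's equivalence to pass from $\logSH_{S^1}(S)$ to $\MS(S)$.
The other two cases of Theorem \ref{intro.3} depend on none of the acyclicity results just quoted.

We deduce Theorem \ref{intro.3} from a nonabelian statement.

\begin{dfintro}
\label{intro.4}
Let $\SmlSm/S$ be the category of log schemes given by a smooth $S$-scheme and a relative strict normal crossing divisor, and let $\square:=(\P^1,\infty)$.
A \emph{log motivic group} over $S$ is a Zariski sheaf $G$ of grouplike $E_1$-spaces on $\SmlSm/S$ that inverts the projections $X\times\square\to X$ and the admissible blow-ups along smooth centers.
The latter are the blow-ups whose center is smooth, lies in the boundary, and has strict normal crossing with it \cite[Definition 7.2.3]{BPO}.
\end{dfintro}

Any $\A^1$-invariant Zariski sheaf $G$ of grouplike $E_1$-spaces on $\Sm/S$ gives an example, namely $X\mapsto G(X-\partial X)$.
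This covers the loop space of any pointed motivic space and the motivic localization of any smooth group scheme.
By \cite[Theorem 1.3.1]{BPO2}, $\Omega^\infty E$ is an example for every $E\in\logSH_{S^1}(S)$.

\begin{thmintro}
\label{intro.5}
Let $G$ be a log motivic group over $S$, put $H(Y):=\pi_0G(Y_S)$, and let $0\leq r\leq n$.
Suppose that all faces of $x\in H_\sta(n,r)$, and its restriction to the origin, are trivial.
Then $x=\delta_{n+1,1}^*y$ for some $y\in H_\sta(n+1,r)$ whose other faces are all trivial.
\end{thmintro}

The strongest statement one could hope for is that \eqref{intro.2.1} is exact for every invariant of the motivic homotopy type of $Y$, with no suspension.
We show that this is false, and that it first fails on surfaces.

\begin{thmintro}
\label{intro.6}
Let $P$ be a contravariant functor from the homotopy category of $\cH_*(S)$ to abelian groups, and put $A(Y):=P(Y_+)$.
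\begin{enumerate}
\item[\textup{(1)}] The complex \eqref{intro.2.1} is exact at the terms $A_\sta^\flat(n,r)$ with $n\leq 1$.
\item[\textup{(2)}] Let $Z$ be the blow-up of $\P^1\times\P^1$ at $(\infty,\infty)$, pointed by the origin, and let $P$ be the free abelian group on the set of homotopy classes of maps to $Z_S$.
For $r=0,1,2$, the homology of \eqref{intro.2.1} at $A_\sta^\flat(2,r)$ has an element of infinite order.
For no $r\geq 0$ is \eqref{intro.2.1} exact.
\end{enumerate}
\end{thmintro}

The argument has three parts.

Part I. \emph{Power maps.}
After preliminaries in \S\ref{operators}, we show in \S\ref{groups} that a log motivic group determines an $\A^1$-invariant functor on $\Tor$.
In \S\ref{power}, we filter $H(Y)$ and bound, from above and from below, the weights of the power maps of $Y$ on the graded pieces.
Comparing the two bounds gives Proposition \ref{power.5}: there is an integer $N\geq 1$, depending only on $\dim Y$, such that the $N$th power of any one-parameter subgroup acts trivially on $H(Y)$.

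Part II. \emph{Induction on the dimension.}
For $r=0$, the power maps act trivially on homology, and this forces the homology to vanish.
For $r>0$, we contract the first coordinate by the homotopy $t_1\mapsto t^Nt_1$.
It extends to a morphism from a standard subdivision to a $Y$-bundle over $\P^1$.
By Part I, the value of $H$ on this bundle is an extension of $H(Y)$ by $H'(Y)$, where $H'$ is a functor of the same kind as $H$.
The obstruction to lifting a cycle to the bundle is then a cycle for $H'$ in one dimension less, so we can argue by induction.
This is done in \S\ref{induction}.

Part III. \emph{The counterexample.}
A map to $Z$ gives three divisor classes subject to quadratic relations.
In \S\ref{counter}, we use the Hodge index theorem and Minkowski's existence theorem to show that such triples are rigid on toric threefolds.
The rigidity yields explicit nonzero cocycles.

Two ideas in Parts I and II occur in earlier work.
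Power maps, whose use on toric varieties is classical (see \cite{Tot}), are applied to \eqref{intro.3.1} for $r=0$ in \cite[\S 3]{Par3}.
The scaling homotopy is used in \cite[\S 12]{Chen} and \cite[\S 4]{Par3}, together with the fact that the square of a one-parameter subgroup acts unipotently.
Those arguments apply Mayer--Vietoris sequences of spectra after taking the cubical colimit.
Proposition \ref{power.5} replaces unipotence by finite order, and this lets us work with one, possibly nonabelian, homotopy group at a time.

\subsection*{Notation and convention}
Our references for toric varieties are \cite{CLS} and \cite{Ful}.
Groups that may be nonabelian are written multiplicatively.
Rays are identified with their primitive generators.

\medskip
\begin{tabular}{l|l}
$e_1,\ldots,e_n$ & standard basis of $\Z^n$\\
$U_\sigma$ & affine open subscheme attached to a cone $\sigma$\\
$D_v$ & invariant divisor attached to a ray $v$\\
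$\pt$ & toric variety $\Spec(\Z)$ of dimension $0$\\
$\phi_k$ & pullback along the power map given by $k$ on the lattice\\
$\phi$ & abbreviation for $\phi_2$\\
$\tau_{\leq s}$, $\tau_{\geq s}$ & Postnikov truncation and connective cover
\end{tabular}

\section{Operators on standard subdivisions}
\label{operators}

The homotopies in this paper are written as maps between affine spaces.
In this section, we show that such maps act on $A_\sta(n,r)$, and we collect the facts about cubical groups that we need.

\subsection{A refinement criterion}

By \cite[Proposition 3.1.3]{Par2} and its proof, the fans $\Sigma\in\Sta_{n,r}$ correspond to the smooth subdivisions $\Delta$ of $(\P^1-0)^r\times(\P^1)^{n-r}$ that contain $\Cone(e_{r+1},\ldots,e_n)$.
The cones of $\Sigma$ are
\begin{equation}
\label{operators.0.1}
\Cone(\delta,\,e_i:i\in I),
\end{equation}
where $\delta\in\Delta$ and $I\subset\{1,\ldots,r\}$ is a set of coordinates that vanish on $\delta$.

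\begin{lem}
\label{operators.1}
Let $\Lambda$ be a complete fan in a lattice $L$.
A linear map $g\colon\Z^n\to L$ is a morphism of fans $\Sigma\to\Lambda$ for some $\Sigma\in\Sta_{n,r}$ if and only if the following hold.
\begin{enumerate}
\item[\textup{(a)}] One cone of $\Lambda$ contains $g(e_{r+1}),\ldots,g(e_n)$.
\item[\textup{(b)}] For every $v\in\R^n$, one cone of $\Lambda$ contains $g(v)$ and all $g(e_i)$ such that $i\leq r$ and $v_i\geq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\Sigma$ exists. Then (a) is clear.
Given $v$, let $I:=\{i\leq r:v_i\geq 0\}$, and replace the coordinates of $v$ indexed by $I$ with $0$.
The resulting vector lies in the relative interior of some $\delta\in\Delta$.
The coordinates in $I$ vanish on $\delta$, and the cone \eqref{operators.0.1} contains $v$. This gives (b).

Conversely, assume (a) and (b).
Intersect the cones of $(\P^1-0)^r\times(\P^1)^{n-r}$ with the preimages of the cones of $\Lambda$.
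By (a), the resulting fan contains $\Cone(e_{r+1},\ldots,e_n)$.
By \cite[Theorem 11.1.9]{CLS}, it has a smooth subdivision $\Delta$ that retains all its smooth cones.
Let $\Sigma$ correspond to $\Delta$, consider a cone \eqref{operators.0.1}, and choose $v$ in the relative interior of $\delta$.
By (b), some $\tau\in\Lambda$ contains $g(v)$ and $g(e_i)$ for $i\in I$.
By construction, some $\tau'\in\Lambda$ contains $g(\delta)$.
The face $\tau\cap\tau'$ of $\tau'$ contains $g(v)$, hence all of $g(\delta)$.
So $g$ maps \eqref{operators.0.1} into $\tau$.
\end{proof}

Applying the lemma to the diagonal of $\Z^n$ and a product of two $r$-standard fans shows that $\Sta_{n,r}$ is cofiltered.

\begin{df}
\label{operators.2}
Fix $r\geq 0$. For $n,n'\geq r$, an \emph{operator} is a morphism
\[
\A^n\to\A^{n'},\qquad (t_1,\ldots,t_n)\mapsto(t_1,\ldots,t_r,f_{r+1},\ldots,f_{n'}),
\]
where each $f_i$ is either $0$ or a monomial, possibly $1$, in $t_{r+1},\ldots,t_n$.
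Examples, for $i>r$, are the faces $\delta_{i,\epsilon}$, the projection $p_i$ that forgets $t_i$, and the map $\mu_i$ that replaces $(t_i,t_{i+1})$ with $t_it_{i+1}$.

If $r\geq 1$, we also consider the projection $\pr\colon\A^n\to\A^{n-1}$ that forgets $t_1$, its section $\iota$ given by $t_1=0$, and the idempotent $\zeta:=\iota\circ\pr$.
\end{df}

\begin{const}
\label{operators.3}
Let $f\colon\A^n\to\A^{n'}$ be an operator and let $\Sigma'\in\Sta_{n',r}$.
Then $f$ extends to a monomial morphism $Y_\Sigma\to Y_{\Sigma'}$ for some $\Sigma\in\Sta_{n,r}$.
Indeed, $f$ is a composite of an operator with no zero component and of maps $\delta_{i,0}$.
The former is given on lattices by the identity of $\Z^r$ times a matrix with nonnegative entries, so Lemma \ref{operators.1} applies.
For the latter, the fan of $D_{e_i}$ is $r$-standard.
In the same way, $\pr$ and $\iota$ extend when we use $r$-standard fans for $\A^n$ and $(r-1)$-standard fans for $\A^{n-1}$.

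Extensions are unique by density, and $\Sta_{n,r}$ is cofiltered.
Hence all these morphisms induce maps between the colimits $A_\sta$, and any identity between their composites can be checked on affine spaces.

If $r\geq 1$, the operators and $\zeta$ are equivariant for the $\G_m$-action that scales $t_1$.
So they act on $A_\sta(-,r)$ even if $A$ is only defined on complete toric varieties with a cocharacter and on equivariant monomial morphisms.
\end{const}

\subsection{Cubical groups}

The arguments of this subsection are standard for cubical groups with connections.
We include them because our groups are not abelian.

\begin{df}
An \emph{$r$-cubical group} $K$ is a family of groups $K_n$, $n\geq r$, that is contravariantly functorial for operators.
An element of $K_n$ is a \emph{cycle} if all its faces are trivial; for $n=r$ this is no condition.
It is a \emph{boundary} if it equals $\delta_{n+1,1}^*y$ for some $y$ whose other faces are trivial.
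We call $K$ \emph{acyclic} if every cycle is a boundary.

For $n>r$, an \emph{$n$-shell} is a family $x=(x_{i,\epsilon})$ in $K_{n-1}$, indexed by $r<i\leq n$ and $\epsilon=0,1$, such that $\delta_{i,\epsilon}^*x_{j,\epsilon'}=\delta_{j-1,\epsilon'}^*x_{i,\epsilon}$ for $i<j$.
The $n$-shells form a group, and the faces of $y\in K_n$ form an $n$-shell $\partial y$.
\end{df}

The boundaries form a normal subgroup of the group of cycles, as one sees by conjugating $y$ with elements in the image of $p_{n+1}^*$.

\begin{lem}
\label{operators.4}
For each $n$-shell $x$ there is an element $u(x)\in K_n$ such that all entries of $x\cdot\partial u(x)^{-1}$ are trivial, except possibly the entry $(n,1)$.
The assignment $u$ is natural in $K$, and $u(1)=1$.
\end{lem}
\begin{proof}
Go through the indices in the order $(r+1,0),\ldots,(n,0),(r+1,1),\ldots,(n-1,1)$.
Suppose that the entries before $(i,\epsilon)$ are trivial.
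Put $u:=p_i^*x_{i,0}$ if $\epsilon=0$, and $u:=\mu_i^*x_{i,1}$ if $\epsilon=1$.
The face $(i,\epsilon)$ of $u$ is $x_{i,\epsilon}$.
Each earlier face of $u$ is a pullback of a face that $x_{i,\epsilon}$ shares with an earlier entry, so it is trivial.
Replace $x$ with $x\cdot\partial u^{-1}$ and continue.
The product of these elements $u$, in reverse order, is $u(x)$.
\end{proof}

\begin{lem}
\label{operators.5}
Let $K$ be an acyclic $r$-cubical group, and let $R_n:=\Z[K_n]/\Z[1]$ be the reduced free abelian group on $K_n$.
Then the complex $(R^\flat,\delta^*)$, formed as in Definition \textup{\ref{intro.2}}, has no homology.
\end{lem}
\begin{proof}
The one remaining entry of the shell in Lemma \ref{operators.4} is a cycle, hence a boundary.
So every shell has the form $\partial y$.
By induction on $n$, we can therefore choose maps of sets $\theta\colon K_n\to K_{n+1}$ with $\theta(1)=1$ and
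\[
\delta_{i,\epsilon}^*\theta x=\theta\delta_{i,\epsilon}^*x\quad(r<i\leq n),
\qquad
\delta_{n+1,0}^*\theta x=1,
\qquad
\delta_{n+1,1}^*\theta x=x.
\]
The linear extension of $\theta$ maps $R_n^\flat$ to $R_{n+1}^\flat$ and satisfies $\delta^*\theta-\theta\delta^*=(-1)^{n+1-r}\id$.
\end{proof}

\section{Toric groups}
\label{groups}

In this section, we isolate the three properties on which the proof of Theorem \ref{intro.5} depends, and we derive them from Definition \ref{intro.4}.
After that, we will not need log geometry.

\subsection{Definition and basic properties of toric groups}

\begin{df}
\label{groups.1}
A \emph{toric group} is a presheaf $G$ of grouplike $E_1$-spaces on $\Tor$ such that the following hold for every $Y=Y_\Sigma$.
\begin{enumerate}
\item[(i)] The map $G(Y)\to\lim_{\sigma\in\Sigma}G(U_\sigma)$ is an equivalence.
\item[(ii)] The map $G(Y)\to G(Y\times\A^1)$ is an equivalence.
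\item[(iii)] The two morphisms $Y\times\G_m\times\P^1\to Y\times\P^1$ sending $(y,t,v)$ to $(y,t^2v)$ and to $(y,v)$ induce the same map on $\pi_iG$ for all $i\geq 0$.
\end{enumerate}
\end{df}

Condition (iii) is a form of Morel's relation $\langle t^2\rangle=1$ \cite{Mor}.
If a fan is the union of two subfans, then the nerve of its poset of cones is the union of their nerves.
Hence (i) gives a Mayer--Vietoris sequence for every cover by two invariant open subschemes.

\begin{const}
\label{groups.2}
If $G$ is a toric group, then so are $\Omega G$ and
\[
G'(Y):=\Omega\fib\bigl(G(\G_m\times Y)\to G(\{1\}\times Y)\bigr).
\]
Indeed, (i) and (ii) are stable under limits and under replacing $G$ with $G(\G_m\times-)$.
Condition (iii) for $G'$ follows from the natural decomposition
\[
\pi_{i+1}G(\G_m\times Y)\cong\pi_{i+1}G(Y)\oplus\pi_iG'(Y).
\]
\end{const}

\subsection{The toric group of a log motivic group}

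\begin{prop}
\label{groups.3}
For every log motivic group $G$ over $S$, there is a toric group $\overline G$ whose restriction to complete toric varieties is $Y\mapsto G(Y_S)$.
\end{prop}
\begin{proof}
Step 1. \emph{Compactifications.}
If $X$ is a toric variety and $U$ is the complement of a union of invariant divisors, we write $G(X,U)$ for the value of $G$ on the log scheme $X_S$ with boundary $(X-U)_S$.
We call $(X,U)$ a \emph{compactification} of $U$ if $X$ is complete.
A morphism $(X,U)\to(X',U')$ is a monomial morphism $X\to X'$ that maps $U$ into $U'$.
It induces a morphism of the log schemes over $\Z$, hence over $S$.

Every toric variety $U=Y_\Sigma$ has a compactification.
To obtain one, embed $\Sigma$ in a complete fan \cite{Roh}, and resolve this fan without changing its smooth cones.
Then take star subdivisions at the cones outside $\Sigma$ whose rays all lie in $\Sigma$, until none is left.

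Given a monomial morphism $f\colon U\to U'$ and a compactification $(X',U')$, we can choose $(X,U)$ so that $f$ extends.
Indeed, $f$ is a toric morphism to an orbit closure $V\subset X'$.
Before resolving, intersect the cones of the complete fan with the preimages of the cones of the fan of $V$; this leaves $\Sigma$ unchanged.
Taking for $f$ a diagonal, we see that the compactifications of $U$ form a cofiltered poset.

Step 2. \emph{Definition of $\overline G$.}
We use weak factorization \cite[Theorems 0.1.1 and 0.3.1]{AKMW}; see \cite{Wlo} for the toric case.
It says that two smooth complete complex varieties with a common dense open subset $U$ are connected by blow-ups and blow-downs along smooth centers disjoint from $U$.
Moreover, each intermediate variety maps to one of the two ends, and the factorization is equivariant for any group acting on the data.
For two compactifications of $U$, equivariance under the torus shows that the intermediate varieties are compactifications of $U$ and that the blow-ups are composites of star subdivisions.
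These are defined over $\Z$ and are admissible blow-ups along smooth centers.
So $G$ inverts each of them.
It follows that $G$ inverts any morphism $X'\to X$ of compactifications of $U$, since all intermediate varieties then map compatibly to $X$.

Let $\overline G$ be the left Kan extension of the presheaf $G$ on compactifications along $(X,U)\mapsto U$.
By Step 1, the compactifications of $U$ are cofinal in the colimit that defines $\overline G(U)$.
Hence the natural map $G(X,U)\to\overline G(U)$ is an equivalence for every compactification.
This gives the assertion on complete varieties, and it gives (ii) by $\square$-invariance.

Step 3. \emph{Proof of} (i).
Let $(X,U)$ be a compactification of $U=Y_\Sigma$.
Then $(X,U_\sigma)$ is a compactification for each $\sigma\in\Sigma$, and we must show $G(X,U)\simeq\lim_\sigma G(X,U_\sigma)$.
By Zariski descent, we may restrict to a chart $U_\tau$ of $X$.
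We have $U_\tau\cap U=U_{\tau_0}$ for a face $\tau_0$ of $\tau$, and the claim becomes
\[
G(U_\tau,U_{\tau_0})\simeq\lim_{\sigma\in\Sigma}G(U_\tau,U_{\sigma\cap\tau_0}).
\]
The map $\sigma\mapsto\sigma\cap\tau_0$ from $\Sigma$ to the poset of faces of $\tau_0$ is right adjoint to the inclusion, so it is cofinal.
Since $\tau_0$ is the largest of its faces, the claim follows.

Step 4. \emph{The group $\mathrm{SL}_2(\Z)$ acts trivially on $\pi_iG(Q\times\P^1)$ for all $Q\in\SmlSm/S$.}
Consider the rational map $(u,v)\mapsto u+v$ from $\square\times\P^1$ to $\P^1$.
It is defined away from $(\infty,\infty)$, where it equals $(a+b)/ab$ with $a=1/u$ and $b=1/v$.
Blow up this point, and then the point $b/a=-1$ of the exceptional divisor.
Both blow-ups are admissible along smooth centers, and on the resulting log scheme $W$ the map $u+v$ is a morphism.
The inclusions of the fibers $u=0$ and $u=1$ are sections of $v\colon W\to\P^1$, which $G(Q\times-)$ inverts.
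So they induce the same map.
Composing with $u+v$, we find that $v\mapsto v+1$ acts trivially.
Its conjugates generate $\mathrm{SL}_2(\Z)$.

Step 5. \emph{Proof of} (iii).
Let $Q$ be the log scheme of a compactification of $Y$.
Let $\Pi$ be the blow-up of $(\P^1,0+\infty)\times\P^1$ at its four fixed points.
It is a compactification of $\G_m\times\P^1$ on which $m_\pm(t,v):=t^{\pm1}v$ are morphisms to $\P^1$.
The involution $w(v):=-1/v$ lifts to $\Pi$, and $m_+\circ w=w\circ m_-$.
By Step 4 and blow-up invariance, $w$ acts trivially on $\pi_iG(Q\times\P^1)$ and on $\pi_iG(Q\times\Pi)$.
Thus $m_+$ and $m_-$ induce the same map $\pi_i\overline G(Y\times\P^1)\to\pi_i\overline G(Y\times\G_m\times\P^1)$.
Precomposing them with $(t,v)\mapsto(t,tv)$ gives (iii).
\end{proof}

\section{Power maps}
\label{power}

Throughout this section, $G$ is a toric group and $H:=\pi_0G$.
We compute the action of the power maps first on tori and then on a filtration of $H(Y)$.
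The results needed later are Propositions \ref{power.4}(1) and \ref{power.5}.

\subsection{Power maps on tori}

Let $A:=\pi_sG$ with $s\geq 1$. This is a presheaf of abelian groups.
For $k\geq 0$, let $a_{i,k}$ be the endomorphism of $A(\G_m^n)$ obtained by raising the $i$th coordinate to the $k$th power.
These endomorphisms commute, and the $a_{i,0}$ are idempotent.
Hence
\[
A(\G_m^n)=\bigoplus_{J\subset\{1,\ldots,n\}}A_J,
\]
where $a_{i,0}$ acts on $A_J$ as $0$ if $i\in J$ and as the identity if $i\notin J$.
For $i\notin J$, every $a_{i,k}$ acts on $A_J$ as the identity.

\begin{lem}
\label{power.1}
For $i,i'\in J$ and $m\geq 1$, we have $a_{i,2m}=m\,a_{i,2}$ and $a_{i',2}\,a_{i,2}=2a_{i,2}$ on $A_J$.
Consequently, with $j:=\lvert J\rvert$,
\[
\phi_{2m}=m^j\phi,\qquad \phi\, a_{i,2}=2^ja_{i,2},\qquad \phi^2=2^j\phi
\qquad\text{on }A_J.
\]
\end{lem}
\begin{proof}
We write pullbacks as substitutions.
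Let $Y$ be a toric variety, and let $x\in A(Y\times\G_m)$ satisfy $x(y,1)=0$.
The two morphisms in Definition \ref{groups.1}(iii) preserve the standard charts of $\P^1$.
Hence $x(y,t^2v)-x(y,v)$ is killed by the Mayer--Vietoris boundary
\[
A(Y\times\G_m\times\G_m)\to\pi_{s-1}G(Y\times\G_m\times\P^1).
\]
By exactness and $\A^1$-invariance, this difference is independent of $v$.
Setting $v=1$ gives
\begin{equation}
\label{power.1.1}
x(y,t^2v)=x(y,t^2)+x(y,v).
\end{equation}
Substituting $v=t^{2m}$ proves the first identity by induction on $m$.
Its case $m=2$ is the second identity for $i=i'$.

Let $i\neq i'$ and $z\in A_J$. We display only the coordinates $i$ and $i'$.
For $e\geq 1$, equation \eqref{power.1.1} applied to $z(v,v^e)$ gives
\[
z(t^2v,t^{2e}v^e)=z(t^2,t^{2e})+z(v,v^e).
\]
Applying \eqref{power.1.1} to each coordinate separately, we obtain the same two terms plus $z(t^2,v^e)+z(v,t^{2e})$.
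Therefore $z(t^2,v^e)=-e\,z(v,t^2)$.
The cases $e=1,2$ give $z(t^2,v^2)=2z(t^2,v)$, which is the second identity.
The last three formulas follow from $\phi_k=\prod_{i\in J}a_{i,k}$.
\end{proof}

\subsection{The Postnikov filtration}

\begin{df}
For $Y=Y_\Sigma$ and $s\geq 1$, put
\[
F^sH(Y):=\ker\bigl(H(Y)\to\pi_0\lim_{\sigma\in\Sigma}\tau_{\leq s-1}G(U_\sigma)\bigr),
\qquad
\gr^s:=F^s/F^{s+1}.
\]
Equivalently, $F^sH(Y)$ is the image of $\pi_0\lim_\sigma\tau_{\geq s}G(U_\sigma)$.
\end{df}

A morphism of fans induces a map of these diagrams, so pullback along toric morphisms preserves the filtration.

\begin{lem}
\label{power.2}
The filtration has the following properties.
\begin{enumerate}
\item[\textup{(1)}] If all cones of $\Sigma$ have dimension at most $d$, then $F^{d+1}H(Y)=1$.
\item[\textup{(2)}] If $Y$ is complete, then $F^1H(Y)$ is the kernel of restriction to the unit of the torus.
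\item[\textup{(3)}] We have $[F^1,F^s]\subset F^{s+1}$.
\item[\textup{(4)}] The group $\gr^sH(Y)$ is a subquotient of $\lim^s_\sigma\pi_sG(U_\sigma)$, compatibly with all toric endomorphisms of $Y$ that preserve each $U_\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The nerve of $\Sigma$ has dimension at most $d$, so a limit of $(d+1)$-connective spaces over it is connected.

(2) An element lies in $F^1$ if and only if it is trivial on $U_\sigma$ for each maximal cone $\sigma$.
These charts are affine spaces containing the unit.

(3) We use the classical connectivity estimate for commutators, in presheaves of pointed spaces on $\Sigma$.
The commutator $\tau_{\geq1}G\times\tau_{\geq s}G\to G$ is nullhomotopic on the wedge, so it factors through the smash product.
The latter is $(s+1)$-connective.
Hence the composite to $\tau_{\leq s}G$ is nullhomotopic.

(4) The group $\gr^sH(Y)$ embeds in the kernel of $\pi_0\lim\tau_{\leq s}G\to\pi_0\lim\tau_{\leq s-1}G$.
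This kernel is a quotient of $\pi_0\lim K(\pi_sG,s)=\lim^s\pi_sG$.
\end{proof}

The derived limit in (4) can be computed by a Cousin complex or by a cellular complex.
The first bounds the weights from below and the second from above.

\begin{lem}
\label{power.3}
Let $Y=Y_\Sigma$ have dimension $n$, and let $A:=\pi_sG$ with $s\geq 1$.
For each $s$-dimensional cone $\sigma$, choose toric coordinates $U_\sigma\cong\A^s\times\G_m^{n-s}$, and use them to define the groups $A_J$.
\begin{enumerate}
\item[\textup{(1)}] The group $\lim^s_\sigma A(U_\sigma)$ is a subquotient of $\bigoplus_{\dim\sigma=s}\bigoplus_{J\supset\{1,\ldots,s\}}A_J$.
\item[\textup{(2)}] If $Y$ is complete, it is also a subquotient of a sum of copies of $A(\G_m^s)$.
\end{enumerate}
Both assertions are compatible with the power maps.
The first is also compatible with the power maps of a factor $\G_m$ of $Y$, provided that this factor is one of the chosen coordinate factors.
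\end{lem}
\begin{proof}
The derived limits are the cohomology groups of the complex with terms $\prod_{\sigma_0\subsetneq\cdots\subsetneq\sigma_p}A(U_{\sigma_0})$.

(1) Filter this complex by $\dim\sigma_p$.
The chains ending at a cone $\sigma$ of dimension $e$ compute the total fiber of the $e$-cube $\tau\mapsto A(U_\tau)$, where $\tau$ runs over the faces of $\sigma$.
Write $U_\sigma\cong\A^e\times\G_m^{n-e}$.
Each $U_\tau$ is obtained by inverting a set $I$ of the first $e$ coordinates.
By $\A^1$-invariance, $A(U_\tau)$ is the sum of the $A_J$ with $J\cap\{1,\ldots,e\}\subset I$, and the maps of the cube are the inclusions.
So the total fiber is $\bigoplus_{J\supset\{1,\ldots,e\}}A_J$, placed in cohomological degree $e$.

(2) Filter instead by $\dim\sigma_0$.
The chains starting at $\sigma$ compute the reduced cohomology, shifted by one and with coefficients in $A(U_\sigma)$, of the poset of cones strictly containing $\sigma$.
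Since $\Sigma$ is complete, the nerve of this poset is a sphere of dimension $n-\dim\sigma-1$.
So these chains contribute $A(U_\sigma)\cong A(\G_m^{n-\dim\sigma})$ in degree $n-\dim\sigma$.

The endomorphisms in question preserve each $U_\sigma$, hence both filtrations, and they commute with the above identifications.
\end{proof}

\begin{prop}
\label{power.4}
Let $Y$ be a complete toric variety of dimension at most $d$, and let $1\leq s\leq d$.
Let $a_k$ denote pullback along the endomorphism $(t,y)\mapsto(t^k,y)$ of $\G_m\times Y$.
\begin{enumerate}
\item[\textup{(1)}] On $\gr^sH(Y)$, we have $\sum_{m=1}^{d+1}(-1)^{m-1}\binom{d+1}{m}\phi_{2m}=0$.
\item[\textup{(2)}] On $\gr^sH(Y)$, we have $\phi\prod_{j=0}^s(\phi-2^j)=0$.
\item[\textup{(3)}] On $\gr^sH(\G_m\times Y)$, we have $a_{2m}-a_0=m(a_2-a_0)$ for $m\geq 1$, and
\[
(a_2-a_0)\prod_{j=s+1}^{d+1}(\phi-2^j)=0.
\]
\end{enumerate}
\end{prop}
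\begin{proof}
Such identities pass to subquotients.
By Lemmas \ref{power.2}(4) and \ref{power.3}, we may check them on the groups $A_J$ that occur, and there we use Lemma \ref{power.1}.

For (1), Lemma \ref{power.3}(1) lets us assume $1\leq\lvert J\rvert\leq d$, and then $\sum_{m=1}^{d+1}(-1)^{m-1}\binom{d+1}{m}m^{\lvert J\rvert}=0$.
For (2), Lemma \ref{power.3}(2) lets us assume $\lvert J\rvert\leq s$.
For (3), apply Lemma \ref{power.3}(1) to $\G_m\times Y$ with product coordinates.
If the index of $t$ is not in $J$, then all $a_k$ act as the identity.
Otherwise $a_0$ acts as $0$ and $s+1\leq\lvert J\rvert\leq d+1$.
\end{proof}

\subsection{Application to one-parameter subgroups}

For a cocharacter $\lambda$ of the torus of $Y$ and an integer $N\geq 0$, consider the toric morphism
\[
\lambda_N\colon\G_m\times Y\to Y,\qquad(t,y)\mapsto\lambda(t)^Ny.
\]
Thus $\lambda_0$ is the projection.

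\begin{prop}
\label{power.5}
For every $d\geq 0$, there is an integer $N(d)\geq 1$ with the following property.
For every toric group $G$, every complete toric variety $Y$ of dimension at most $d$, and every cocharacter $\lambda$, we have
\[
\lambda_{N(d)}^*=\lambda_0^*\colon\pi_0G(Y)\to\pi_0G(\G_m\times Y).
\]
\end{prop}
\begin{proof}
The maps $\lambda_N^*$ agree on classes pulled back from $\pt$.
By Lemma \ref{power.2}(2), it is therefore enough to consider $x\in F^1H(Y)$. Put
\[
c_N(x):=(\lambda_0^*x)^{-1}\cdot\lambda_N^*x.
\]
Then $c_0(x)=1$ and $a_kc_N(x)=c_{kN}(x)$.
We construct integers $N_1,\ldots,N_{d+1}\geq 1$, depending only on $d$, such that $c_{N_s}$ takes values in $F^sH(\G_m\times Y)$.
By Lemma \ref{power.2}(1), we can then take $N(d):=N_{d+1}$.

Start with $N_1:=1$. Suppose that $N:=N_s$ is given and $s\leq d$.
We have
\[
c_N(xy)=(\lambda_0^*y)^{-1}\,c_N(x)\,(\lambda_0^*y)\,c_N(y).
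\]
By Lemma \ref{power.2}(3), $c_N$ induces a homomorphism
\[
\overline c\colon F^1H(Y)/F^{s+1}H(Y)\to\gr^sH(\G_m\times Y).
\]
It commutes with $\phi$, because power maps commute with toric morphisms. Also $a_0\overline c=0$.
Consider the polynomials
\[
q(T):=\Bigl(T\prod_{j=0}^s(T-2^j)\Bigr)^s,
\qquad
q'(T):=\prod_{j=s+1}^{d+1}(T-2^j).
\]
The image of $\overline c$ has a filtration whose graded pieces are quotients of $\gr^1H(Y),\ldots,\gr^sH(Y)$.
So $q(\phi)$ kills it by Proposition \ref{power.4}(2).
By Proposition \ref{power.4}(3), the element $a_2\overline c(x)$ is then killed by both $q(\phi)$ and $q'(\phi)$.
Since $q$ and $q'$ have no common root, the ideal $(q,q')\subset\Z[T]$ contains an integer $m\geq 1$, which depends only on $s$ and $d$.
Using Proposition \ref{power.4}(3) again, we get
\[
a_{2m}\overline c(x)=m\,a_2\overline c(x)=0.
\]
This says that $c_{2mN}(x)\in F^{s+1}$, so we set $N_{s+1}:=2mN_s$.
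\end{proof}

\section{Proof of Theorems \ref{intro.3} and \ref{intro.5}}
\label{induction}

For a toric group $G$ with $H:=\pi_0G$, the groups
\[
K_n^r(G):=\ker\bigl(H_\sta(n,r)\to H(\A^n)\cong H(\pt)\bigr)
\]
form an $r$-cubical group $K^r(G)$.
We show that it is acyclic, first for $r=0$ and then by induction on $r$.
The two theorems follow at the end of the section.

\subsection{The case \texorpdfstring{$r=0$}{r=0}}

\begin{lem}
\label{induction.1}
Let $K$ be a $0$-cubical group, let $x\in K_n$ be a cycle, and let $k\geq 1$.
Then $x(t_1^k,\ldots,t_n^k)$ is a cycle, and it is congruent to $x$ modulo boundaries.
\end{lem}
\begin{proof}
It suffices to raise one coordinate $t_j$ at a time, and doing so clearly gives a cycle.
Displaying only the $j$th argument of $x$, put
\[
y:=x(t_jt_{n+1}^k)\cdot x(t_j^kt_{n+1}^k)^{-1}\in K_{n+1}.
\]
On the face $t_j=1$, the two factors cancel.
On the face $t_{n+1}=1$, we obtain $x(t_j)\cdot x(t_j^k)^{-1}$.
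On every other face, both factors are trivial.
\end{proof}

\begin{prop}
\label{induction.2}
For every toric group $G$, the $0$-cubical group $K^0(G)$ is acyclic.
\end{prop}
\begin{proof}
Let $x\in K_n^0(G)$ be a cycle.
By Lemma \ref{power.2}(2), it is represented by an element of $F^1H(Y_\Sigma)$ for some $\Sigma\in\Sta_{n,0}$. Put
\[
w(x):=\prod_{m=1}^{n+1}(\phi_{2m}x)^{(-1)^{m-1}\binom{n+1}{m}},
\]
with the factors in increasing order of $m$.
The exponents add up to $1$.
By Lemma \ref{induction.1}, $w(x)$ is a cycle congruent to $x$ modulo boundaries.
By Proposition \ref{power.4}(1), the same formula maps $F^sH(Y_\Sigma)$ into $F^{s+1}H(Y_\Sigma)$.
After $n$ applications we reach $1$, by Lemma \ref{power.2}(1).
\end{proof}

\subsection{Toric bundles over the projective line}

\begin{const}
\label{induction.3}
Fix $N\geq 1$. Let $Y=Y_\Sigma$ be a complete toric variety with a cocharacter $\lambda$.
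We glue
\[
B_-:=Y\times(\P^1-0)\quad\text{and}\quad B_+:=Y\times\A^1
\]
by identifying $(y,t)\in B_-$ with $(\lambda(t)^Ny,t)\in B_+$ for $t\in\G_m$.
The result is a complete toric variety $B(Y)$.
In the coordinates of $B_-$, its fan consists of the faces of the cones
\[
\Cone(\sigma,(0,-1)),\qquad\Cone(\sigma,(-N\lambda,1))\qquad(\sigma\in\Sigma).
\]
An equivariant monomial morphism $f$ induces a monomial morphism $B(f)$, given by $f\times\id$ on both charts.

Let $\rho\colon H(B(Y))\to H(Y)$ be restriction to the fiber over $1$.
By $\A^1$-invariance, $\rho$ is also restriction to $Y\times\{0\}\subset B_+$.
\end{const}

\begin{lem}
\label{induction.4}
Let $N=N(d)$, and put $H':=\pi_0G'$ with $G'$ as in Construction \textup{\ref{groups.2}}.
There is a sequence of groups
\[
1\to H'(Y)\to H(B(Y))\xrightarrow{\rho}H(Y)\to 1,
\]
natural for equivariant monomial morphisms, which is exact if $\dim Y\leq d$.
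\end{lem}
\begin{proof}
By Mayer--Vietoris and $\A^1$-invariance, $G(B(Y))$ is the fiber product of
\[
G(Y)\xrightarrow{\lambda_0^*}G(\G_m\times Y)\xleftarrow{\lambda_N^*}G(Y),
\]
and both projections induce $\rho$.
The first map of the sequence is the boundary map, restricted to the summand $H'(Y)$ of $\pi_1G(\G_m\times Y)$.
Let $\dim Y\leq d$.
Proposition \ref{power.5}, applied to $G$ and to $\Omega G$, shows that $\lambda_0^*$ and $\lambda_N^*$ agree on $\pi_0$ and on $\pi_1$.
The first equality makes $\rho$ surjective.
The second identifies its kernel with $\pi_1G(\G_m\times Y)/\lambda_0^*\pi_1G(Y)\cong H'(Y)$.
\end{proof}

For $r\geq 1$ and $\Sigma\in\Sta_{n,r}$, we always equip $Y_\Sigma$ with the cocharacter $e_1$.
The next lemma is a variant of \cite[Lemma 4.2]{Par3}.

\begin{lem}
\label{induction.5}
Let $r,N\geq 1$ and $\Sigma\in\Sta_{n,r}$. The morphism
\[
h\colon\A^{n+1}\to B_+,\qquad(t_1,\ldots,t_{n+1})\mapsto\bigl((t_{n+1}^Nt_1,t_2,\ldots,t_n),t_{n+1}\bigr),
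\]
extends to a toric morphism $Y_{\Sigma'}\to B(Y_\Sigma)$ for some $\Sigma'\in\Sta_{n+1,r}$.
\end{lem}
\begin{proof}
In the coordinates of $B_-$, the map on lattices is the identity.
We check the conditions of Lemma \ref{operators.1}.
The cone $\Cone(e_1,\ldots,e_n,e_{n+1}-Ne_1)$ contains $e_{r+1},\ldots,e_{n+1}$, which gives (a).
For (b), let $v=(w,a)\in\R^n\times\R$, and put $w':=w+N\max(a,0)e_1$.
By Lemma \ref{operators.1} for the identity of $\Sigma$, some $\sigma\in\Sigma$ contains $w'$ and all $e_i$ with $i\leq r$ and $w_i'\geq 0$.
These include the $e_i$ with $i\leq r$ and $v_i\geq 0$.
Finally, $v$ lies in $\Cone(\sigma,-e_{n+1})$ if $a\leq 0$ and in $\Cone(\sigma,e_{n+1}-Ne_1)$ if $a\geq 0$.
\end{proof}

\subsection{Induction on the dimension}

For $r\geq 1$, let $C_n(G)\subset K_n^r(G)$ be the kernel of $\zeta^*$ on $H_\sta(n,r)$.
Since $\zeta$ commutes with all operators, these groups form an $r$-cubical group $C(G)$.

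\begin{prop}
\label{induction.6}
For $r\geq 1$ and every toric group $G$, the $r$-cubical group $C(G)$ is acyclic.
\end{prop}
\begin{proof}
We prove by induction on $n\geq r$, for all $G$ at once, that every cycle $x\in C_n(G)$ is a boundary.
Take $N=N(n)$ in Construction \ref{induction.3}.
By Construction \ref{operators.3}, the operators and $\zeta$ act on the groups
\[
\colim_{\Sigma\in\Sta_{m,r}^\op}H(B(Y_\Sigma))\qquad(m\geq r).
\]
Let $M_m$ be the kernel of $\zeta^*$ on this group.
We obtain maps of $r$-cubical groups
\begin{equation}
\label{induction.6.1}
1\to C_m(G')\to M_m\xrightarrow{\rho}C_m(G)\to 1.
\end{equation}
This sequence is exact for $m\leq n$ by Lemma \ref{induction.4}.
For surjectivity, note that if $y$ lifts an element of $C_m(G)$, then so does $y\cdot(\zeta^*y)^{-1}\in M_m$.

Step 1. \emph{The cycle $x$ lifts to a cycle $y\in M_n$.}
Choose any lift $y$. If $n=r$, it is a cycle.
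Otherwise replace $y$ with $y\cdot u(\partial y)^{-1}$, where $u$ is as in Lemma \ref{operators.4}.
This is still a lift, since $\rho(u(\partial y))=u(\partial x)=1$.
Now all faces of $y$ are trivial, except possibly $z:=\delta_{n,1}^*y$.
The element $z$ is a cycle, and $\rho(z)=1$.
By \eqref{induction.6.1}, it is a cycle in $C_{n-1}(G')$.
The inductive hypothesis for $G'$ gives $y'\in C_n(G')$ with $\delta_{n,1}^*y'=z$ and all other faces trivial.
Replace $y$ with $y\cdot y'^{-1}$.

Step 2. \emph{The homotopy.}
Lemma \ref{induction.5} gives maps $h^*\colon M_m\to H_\sta(m+1,r)$.
The formula for $h$ shows that they commute with $\zeta^*$ and with $\delta_{i,\epsilon}^*$ for $r<i\leq m$.
On the face $t_{m+1}=1$, the morphism $h$ is the inclusion of the fiber over $1$.
On the face $t_{m+1}=0$, it is $\zeta$ followed by the inclusion of the fiber over $0$.
Hence $h^*y$ lies in $C_{n+1}(G)$, its faces with $i\leq n$ are trivial, and
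\[
\delta_{n+1,1}^*h^*y=\rho(y)=x,
\qquad
\delta_{n+1,0}^*h^*y=\zeta^*\rho(y)=1.
\qedhere
\]
\end{proof}

\begin{thm}
\label{induction.7}
For every toric group $G$ and every $r\geq 0$, the $r$-cubical group $K^r(G)$ is acyclic.
\end{thm}
\begin{proof}
We use induction on $r$, starting from Proposition \ref{induction.2}.
For $r\geq 1$, write a cycle $x$ as
\[
x=\bigl(x\cdot(\zeta^*x)^{-1}\bigr)\cdot\pr^*\iota^*x.
\]
The first factor is a cycle of $C(G)$, so it is a boundary by Proposition \ref{induction.6}.
The element $\iota^*x$ is a cycle of $K^{r-1}(G)$, so it is a boundary by induction, and $\pr^*$ preserves boundaries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro.5}]
Apply Theorem \ref{induction.7} to the toric group of Proposition \ref{groups.3}.
\end{proof}

\subsection{Passage to arbitrary functors}

\begin{proof}[Proof of Theorem \ref{intro.3}]
By \cite[Theorem 1.1]{Par3}, there is an equivalence $\MS(S)\simeq\logSH(S)$ compatible with the functors from $\Sm/S$.
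So the case of $\MS(S)$ follows from that of $\logSH_{S^1}(S)$ by composing $P$ with $\P^1$-stabilization.
Let $\cC$ be $\cH_*(S)$ or $\logSH_{S^1}(S)$.

First let $P$ be the free abelian group on $[-,F]$ for some $F\in\cC$.
Consider the log motivic group $G$ given by $X\mapsto\Omega F(X-\partial X)$ in the first case and by $\Omega^{\infty+1}F$ in the second.
Then $H(Y)=[S^1\wedge Y_+,F]$ and $A(Y)=\Z[H(Y)]$.
Multiplication gives bijections
\[
K_n^r(\overline G)\times H(\pt)\cong H_\sta(n,r)
\]
compatible with the operators.
So \eqref{intro.2.1} is a direct sum of the identity of $\Z[H(\pt)]$ and of copies of the complex in Lemma \ref{operators.5} for $K^r(\overline G)$.
It is exact by Theorem \ref{induction.7}.

Now let $P$ be arbitrary.
Only its restriction to the small full subcategory of the objects $S^1\wedge Y_+$ matters, so we work with presheaves on this subcategory.
The sequence \eqref{intro.2.1} depends exactly on $P$ and commutes with direct sums.
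Indeed, $A_\sta(n,r)$ is a filtered colimit, and $A_\sta^\flat(n,r)$ is the image of the natural idempotent $\prod_{i>r}(1-p_i^*\delta_{i,0}^*)$.
By the Yoneda lemma, there is an exact sequence
\[
0\to P_1\to P_0\to P\to 0
\]
in which $P_0$ is a direct sum of functors of the kind just treated.
Thus \eqref{intro.2.1} is a complex for $P$, and its homology in any degree is isomorphic to the homology for $P_1$ in one degree less.
These complexes vanish below a fixed degree.
Induction on the degree, for all $P$ at once, shows that they are exact.
\end{proof}

\section{Proof of Theorem \ref{intro.6}}
\label{counter}

The suspension forgets the product in the Chow ring, and it is this product that we use to construct cocycles.
We write $[Y,Z]$ for the set of unpointed motivic homotopy classes of maps $Y_S\to Z_S$.
This is also the set of pointed classes $Y_+\to Z_S$.

\subsection{Rigidity of divisor classes}

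Choose a geometric point $\Spec(k)\to S$. All intersection theory below takes place over $k$.
The Chow ring is a functor on the motivic homotopy category of $k$, since it is a part of motivic cohomology \cite{MVW}.

On $Z$, let $F_i$ be the class of the curve $t_i=1$, and let $E$ be the exceptional curve. The classes
\[
\xi_0:=F_1+F_2-E,\qquad\xi_1:=F_1-E,\qquad\xi_2:=F_2-E
\]
are pairwise orthogonal, with self-intersections $1,-1,-1$.
For a complete toric variety $Y$ and $f\in[Y,Z]$, put $x_j:=f^*\xi_j$ and $c:=x_0^2$. Then
\begin{equation}
\label{counter.0.1}
x_ix_j=0\quad(i\neq j),\qquad x_1^2=x_2^2=-c,\qquad c\,x_0=0.
\end{equation}
For an irreducible curve $C\subset Y_k$, let $\ell(C)\subset\Q^3$ be the subspace spanned by the vector $(x_0\cdot C,\,x_1\cdot C,\,x_2\cdot C)$.
If $Y$ is a surface, we say that $f$ is \emph{null} if $\deg c=0$.

\begin{lem}
\label{counter.1}
Let $Y$ be a complete toric surface and let $f\in[Y,Z]$.
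\begin{enumerate}
\item[\textup{(1)}] We have $\deg c\geq 0$.
\item[\textup{(2)}] If $f$ is not null and $C$ is a fiber of a surjection $Y_k\to\P^1_k$, then $\ell(C)\neq 0$.
\item[\textup{(3)}] If $f$ is null, then all nonzero subspaces $\ell(C)$ coincide.
\end{enumerate}
\end{lem}
\begin{proof}
By the Hodge index theorem, the intersection form on $\CH^1(Y_k)_\R$ is nondegenerate and has exactly one positive eigenvalue.
If $\deg c<0$, then $x_1$ and $x_2$ span a positive definite plane, which is impossible.
If $\deg c>0$, then the form is negative definite on $x_0^\bot$.
A fiber $C$ is nonzero and has $C^2=0$, so $x_0\cdot C\neq 0$.
If $\deg c=0$, then the $x_j$ span a totally isotropic subspace.
So $x_j=b_jx$ for a single class $x$ and some $b_j\in\Q$, and every $\ell(C)$ lies in $\Q(b_0,b_1,b_2)$.
\end{proof}

\begin{lem}
\label{counter.2}
Let $Y$ be a complete toric threefold and let $f\in[Y,Z]$.
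For each ray $v$, put $c_v:=\deg(c\cdot D_v)$.
Then either all $c_v$ vanish, or there are exactly two rays with $c_v\neq 0$.
In the second case, these rays are opposite and $c_v=c_{-v}>0$.
\end{lem}
\begin{proof}
We have $c_v\geq 0$ by Lemma \ref{counter.1}(1), and the linear equivalences among the $D_v$ give $\sum c_vv=0$.
Let $L\subset\R^3$ be the span of the rays with $c_v>0$.
It suffices to show $\dim L\leq 1$, so assume $\dim L\geq 2$.
By the projection formula, passing to a smooth refinement preserves the numbers $c_v$ and assigns $0$ to the new rays.
We may therefore refine the fan freely, and we keep $Y$ projective.

Minkowski's existence theorem \cite[Theorem 8.2.1]{Sch} says that distinct unit vectors $u_i$ spanning a Euclidean space, together with numbers $\alpha_i>0$ such that $\sum\alpha_iu_i=0$, are the facet normals and facet volumes of a polytope.
Hence there is a full-dimensional polytope $Q\subset L^*$ whose inner facet normals are the rays with $c_v>0$ and whose facets have normalized lattice volumes $c_v$.
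Lift $Q$ to $(\R^3)^*$ using a splitting of the lattice.
Its normal fan is rational, so after a refinement it defines a nef $\R$-divisor $D$ on $Y$.
We claim that there is a nef $\R$-divisor $D'$ with
\begin{equation}
\label{counter.2.1}
D\cdot D'\cdot D_v=c_v\ \text{ for all rays }v,
\qquad
D^2\cdot D'>0.
\end{equation}
If $\dim L=3$, take $D':=D$.
If $\dim L=2$, refine so that a primitive character vanishing on $L$ gives a morphism $Y\to\P^1$, and let $D'$ be the fiber over $1$.
This is the toric surface whose fan consists of the cones in $L$.
The divisor $D_v$ restricts on it to the invariant curve of $v$ if $v\in L$, and to $0$ otherwise.
In both cases, \eqref{counter.2.1} follows from the description of intersection numbers as volumes \cite[\S\S 5.3, 5.4]{Ful}.

Consider the form $b(x,y):=x\cdot y\cdot D$ on $\CH^1(Y_k)_\R$.
It has at most one positive eigenvalue: for a very ample divisor in place of $D$ this is the Hodge index theorem on a hyperplane section, and $D$ is a limit of ample rational classes.
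The $D_v$ span $\CH^1(Y_k)$, so \eqref{counter.0.1} and \eqref{counter.2.1} give
\[
b(x_0,x_0)=c\cdot D=D^2\cdot D'>0,
\qquad
b(x_0,D')=c\cdot x_0=0.
\]
Thus $D'$ lies in $x_0^\bot$, where $b$ is negative semidefinite.
Since $D$ and $D'$ are nef, $b(D',D')\geq 0$.
So $D'$ is orthogonal to $x_0^\bot$ as well as to $x_0$, hence to every class.
This contradicts $b(D,D')=D^2\cdot D'>0$.
\end{proof}

\subsection{Construction of cocycles}

In this subsection, $A(Y)$ is the free abelian group on $[Y,Z]$.

\begin{const}
\label{counter.3}
Let $r\leq 2$, $\Sigma\in\Sta_{2,r}$, and $f\in[Y_\Sigma,Z]$.
If $f$ is null, put $\kappa_r(f):=0$. Otherwise put
\[
\kappa_r(f):=
\begin{cases}
1&\text{if }r=1,2,\\
\langle\ell(t_1=1)\rangle-\langle\ell(t_2=1)\rangle&\text{if }r=0.
\end{cases}
\]
Here $\kappa_1$ and $\kappa_2$ take values in $\Z$, and $\kappa_0$ takes values in the free abelian group on symbols $\langle\ell\rangle$ for the subspaces $\ell\subset\Q^3$.
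These values do not change under refinement, so $\kappa_r$ extends to a homomorphism on $A_\sta(2,r)$.
\end{const}

\begin{prop}
\label{counter.4}
For $r\leq 2$, the homomorphism $\kappa_r$ vanishes on $\delta^*A_\sta^\flat(3,r)$.
\end{prop}
\begin{proof}
It suffices to show that
\begin{equation}
\label{counter.4.1}
\sum_{i=r+1}^3(-1)^i\bigl(\kappa_r(\delta_{i,1}^*f)-\kappa_r(\delta_{i,0}^*f)\bigr)=0
\end{equation}
for $\Sigma\in\Sta_{3,r}$ and $f\in[Y_\Sigma,Z]$.
The face $t_i=0$ is $D_{e_i}$, and the face $t_i=1$ is linearly equivalent to $\sum_w\max(w_i,0)D_w$.
If all $c_w$ vanish, then all faces are null.
Otherwise let $\pm v$ be the two rays in Lemma \ref{counter.2}.
Then the face $t_i=0$ is not null exactly when $v=\pm e_i$, and the face $t_i=1$ is not null exactly when $v_i\neq 0$.

Case 1: $v=\pm e_i$.
Only the $i$th term of \eqref{counter.4.1} can be nonzero, so we may assume $i>r$.
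Neither face in direction $i$ is null, which settles $r=1,2$.
Let $r=0$ and $j\neq i$.
The subspaces $\ell(t_i=0,t_j=1)$ and $\ell(t_i=1,t_j=1)$ are nonzero by Lemma \ref{counter.1}(2).
Both curves lie on the null face $t_j=1$, so the subspaces agree by Lemma \ref{counter.1}(3).
Hence $\kappa_0(\delta_{i,0}^*f)=\kappa_0(\delta_{i,1}^*f)$.

Case 2: at least two coordinates of $v$ are nonzero.
All faces $t_i=0$ are null.
Since $v$ and $-v$ are both rays of an $r$-standard fan, we have $v_i=0$ for $i\leq r$, and so $r\leq 1$.
If $r=1$, neither of the faces $t_2=1$ and $t_3=1$ is null, and their contributions cancel.
Let $r=0$, and put $\ell_{ij}:=\ell(t_i=t_j=1)$.
At most one of the faces $t_i=1$ is null, so all $\ell_{ij}$ are nonzero by Lemma \ref{counter.1}(2).
If $j<j'$ are the two indices different from $i$, then
\[
\kappa_0(\delta_{i,1}^*f)=\langle\ell_{ij}\rangle-\langle\ell_{ij'}\rangle.
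\]
This holds by definition for a face that is not null, and by Lemma \ref{counter.1}(3) for a null face.
The alternating sum of these three expressions is zero.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{intro.6}]
(1) By $\A^1$-invariance, \eqref{intro.2.1} is a complex.
Exactness for $n=0$ is clear, so let $n=1$.
Consider $B(\P^1)$ with $\lambda=e_1$ and $N=2$.
Its gluing map is given by the matrix $\mathrm{diag}(t,t^{-1})$, which is a product of elementary matrices over $\Z[t^{\pm1}]$.
Hence the projections $B_\pm\to\P^1$ to the fiber are $\A^1$-homotopic on the overlap, and they glue to a map of motivic spaces $B(\P^1)\to\P^1$.
Composing with the morphism of Lemma \ref{induction.5}, we obtain $g\colon Y_\Sigma\to\P^1$ with $\Sigma\in\Sta_{2,1}\subset\Sta_{2,0}$.
Up to homotopy, $g$ is the identity on $t_2=1$ and is constant with value $0$ on $t_2=0$.
Its restrictions to $t_1=0$ and $t_1=1$ are homotopic, because $Y_\Sigma$ contains $\A^1\times\P^1$.

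Let $x\in A(\P^1)$ vanish at the origin.
For $r=1$, the element $g^*x$ lies in $A_\sta^\flat(2,1)$ and has $\delta^*g^*x=-x$.
For $r=0$, the element $y:=g^*x-p_1^*\delta_{1,0}^*g^*x$ lies in $A_\sta^\flat(2,0)$ and has $\delta^*y=x$.

(2) The fan of $Z$ is $r$-standard for $r=0,1,2$.
Let $\zeta_i\colon Z\to Z$ be the morphism that sets $t_i$ to $0$, and put
\[
z:=[\id]-[\zeta_1]-[\zeta_2]+[\zeta_1\zeta_2]\in A(Z).
\]
This element vanishes on the curves $t_i=0$.
It also vanishes on the curves $t_i=1$, because $Z$ contains $\A^1\times\P^1$ and $\P^1\times\A^1$.
So $z$ is a cycle of \eqref{intro.2.1} for $r=0,1,2$.
Its last three terms factor through curves, so they are null.
The identity is not null. Hence
\[
\kappa_1(z)=\kappa_2(z)=1,
\qquad
\kappa_0(z)=\langle\Q(1,0,1)\rangle-\langle\Q(1,1,0)\rangle.
\]
By Proposition \ref{counter.4}, the homology class of $z$ has infinite order in each case.
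Finally, $\pr^*$ and $\iota^*$ exhibit the complex \eqref{intro.2.1} for $r-1$ as a direct summand of the one for $r$.
So exactness also fails for every $r>2$.
\end{proof}

\begin{rmk}
The case $r=2$ shows that the analogue of \eqref{intro.3.1} for motivic spaces need not be an equivalence.
For the motivic space of $Z_S$ and $X=S$, the set of components of the target is the coequalizer of $\delta_{3,0}^*$ and $\delta_{3,1}^*$.
By \eqref{counter.4.1}, the function $\kappa_2$ descends to this set.
It separates $\id_Z$ from all classes that come from the source.
\end{rmk}

\end{document}
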